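\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Non-convergence to equilibrium for a thin film in a cylinder]{Non-convergence to equilibrium for a capillary-driven thin film in a cylinder with Navier slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin-film equation $u_t+(m(u)(u_{xxx}+u_x))_x=0$ is the gradient flow of a quadratic energy in one space dimension. We prove that, for the Navier-slip mobility, its solutions need not converge as $t\to\infty$. On every interval slightly longer than $2\pi$ there is an open set of positive initial data of given mass for which the fluid gathers into a single collar that travels from one end of the interval to the other infinitely often. The $\omega$-limit set of each of these solutions is a whole segment of steady states. The proof reduces the equation to a closed system of inequalities for the position of the collar and the two thin lobes next to it. Its main tool is a relative entropy of Hellinger type that detects the logarithmically slow drainage of the lobes.
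\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time behaviour of non-negative solutions of
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t+\big(m(u)(u_{xxx}+u_x)\big)_x=0, & t>0,\ x\in(0,L),\\
u_x=m(u)(u_{xxx}+u_x)=0, & t>0,\ x\in\{0,L\},\\
u(0,\cdot)=u_0 .
\end{cases}
\end{equation}
Here $u$ is the height of a viscous film that lines a cylinder and is driven by surface tension. The Navier slip condition makes the mobility $m$ a combination of $u^2$ and $u^3$. After rescaling height and time we may assume that
\begin{equation}\label{eq:norm}
m(u)=u^2+\lambda u^3\quad(\lambda\ge0),\qquad \int_0^Lu_0\,dx=2\pi .
\end{equation}
Problem \eqref{eq:PDE} conserves mass and is a gradient flow of $E[u]=\frac12\int_0^L u_x^2-u^2\,dx$.

If $x$ is the angle, the equation is posed on a circle of length $2\pi$ and is known as the rimming-flow equation. Every solution starting near a constant then converges to one member of a family of steady states \cite{PV20}. Barthwal, Joussen, Lienstromberg and Rohde \cite{BJLR26} prove the same for a relaxation system and ask how the limit is selected. If $x$ is the axial coordinate, \eqref{eq:PDE} is Hammond's model of an annular film \cite{Ham83}; see \cite{JLLV26} for rimming flows depending on both variables. In a long cylinder constants are unstable, and the relevant steady states are the \emph{collars}
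\[
U_X=U(\cdot-X),\quad 0\le X\le L-2\pi,\qquad U(\xi)=(1-\cos\xi)\,\mathbf 1_{[0,2\pi]}(\xi).
\]
They all have energy $-\pi$, so the selection question arises again. We show that for an open set of initial data \emph{no} steady state is selected.

For non-degenerate parabolic gradient flows with analytic energy, such as the Cahn--Hilliard equation, bounded orbits converge by the {\L}ojasiewicz--Simon inequality \cite{Sim83,RH99}. The classical counterexample \cite{PR96} uses a specially constructed nonlinearity in two dimensions. For long-wave unstable thin-film equations, global solutions are constructed in \cite{BP98}, and steady states and the orbits between them are studied in \cite{LP02}. Convergence is proved in \cite{BCS12} in a setting where gravity removes the translation invariance. On the other hand, numerical and asymptotic studies with the no-slip mobility $u^3$ have found that collars and pendant drops can slide \cite{LRKCJ06,Gla07,DPN18}. The work closest to ours is that of Lister, Rallison, King, Cummings and Jensen \cite{LRKCJ06}, who describe a collar moving back and forth in repeated episodes. To our knowledge, no such behaviour has been proved for any mobility.

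The following heuristic picture for Navier slip guides the proof but is not used in it. The collar leaves gaps of lengths $g_-=X$ and $g_+=L-2\pi-X$. They contain thin lobes with masses $\mu_\pm$ and slopes $\theta_\pm\sim\mu_\pm/g_\pm^2$. Each lobe drains into the collar through a neck of the type found by Jones and Wilson \cite{JW78}. For quadratic mobility the slope near such a neck varies like the cube root of a logarithm \cite{DW97}. With $\La=\log(1/(\mu_-+\mu_+))$, this suggests
\[
\dot\mu_\pm\sim-\theta_\pm^3/\La,\qquad \dot X\sim|\dot\mu_+|^{2/3}-|\dot\mu_-|^{2/3}.
\]
Thus the collar is pulled towards the steeper lobe, and it moves faster than the lobes drain. It squeezes this lobe against the wall, where the lobe empties quickly. The other lobe is then much heavier, and the process repeats in the opposite direction.

We do not prove that the necks are stable or close to any particular profile. We work instead with the functionals $\int\rho\sqrt u\,dx$. These are weighted versions of one of the entropies of \cite{BBD95,BP96}. Weighted entropies were used by Fischer \cite{Fis14} to force contact lines to move. What is new here is the choice of $\rho$. One choice gives a force balance for the collar in which each neck contributes with a sign. A second, the square root of a logarithmically corrected lobe, gives the drainage rate up to constants.

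\subsection{Notation}
We write $L=2\pi+G$. The constants $c,C>0$ depend only on $\lambda$ unless indicated otherwise; in particular they do not depend on $G$. We write $a\asymp b$ for $cb\le a\le Cb$. The small parameter is the excess energy
\[
\eps(t)=E[u(t)]+\pi,\qquad \La(t)=\log(1/\eps(t)).
\]
All estimates are meant for sufficiently small $\eps$. The exponent $\kappa>0$ may decrease from line to line, so that $\eps^\kappa$ absorbs constants and powers of $\La$. The $L^2$-norm is $\|\cdot\|$. We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Finally, we set
\[
f=\sqrt u,\qquad q=uu_{xx}-\tfrac12u_x^2+\tfrac12u^2=2f^3\big(f_{xx}+\tfrac14f\big).
\]
Since $q_x=u(u_{xxx}+u_x)$, the flux and the dissipation are
\[
J=u(1+\lambda u)q_x,\qquad D=\int_0^L(1+\lambda u)q_x^2\,dx .
\]
We abbreviate $d=1+D/\eps^3$.

\subsection{Main results}
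Entropy solutions are introduced in Definition~\ref{def:sol}. They exist globally for all positive data in $H^1$.

\begin{theorem}[Non-convergence to equilibrium]\label{thm:main}
For every $\lambda\ge0$ there are $G_0,\beta>0$ with the following property. Let $L=2\pi+G$ with $0<G\le G_0$, and let $X_0\in(0,G)$. Let $u_0>0$ have mass $2\pi$ and be sufficiently close to $U_{X_0}$ in $H^1(0,L)$. Then for every entropy solution of \eqref{eq:PDE}--\eqref{eq:norm} there is a continuous function $X\colon[0,\infty)\to(0,G)$ such that
\begin{equation}\label{eq:rate}
\|u(t)-U_{X(t)}\|_{H^1}^2\le C\Big(\frac{\log t}{t}\Big)^{1/2},\qquad t\ge2 .
\end{equation}
If $\min\{X_0,G-X_0\}<\beta G$, then
\[
\liminf_{t\to\infty}X(t)=0\qquad\text{and}\qquad\limsup_{t\to\infty}X(t)=G .
\]
In this case $u(t)$ has no limit, not even in the sense of distributions, and its $\omega$-limit set in $H^1$ is $\{U_X:0\le X\le G\}$.
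\end{theorem}

\begin{remark}
Some condition on $X_0$ is necessary: by \eqref{eq:rate}, solutions that are symmetric about $L/2$ converge. Even reflection gives non-convergent periodic solutions of period $2L$. The proof uses both the slip and the smallness of $G$. It does not cover the no-slip mobility or arbitrary lengths.
\end{remark}

In Section~\ref{sec:sol} we define entropy solutions and derive the identities that they satisfy. In Section~\ref{sec:collar} we estimate the necks, split the energy between the two sides and prove the force balance. Section~\ref{sec:lobe} contains the relative entropy inequality for a lobe, Lemma~\ref{lem:lobe}, and the reduced system, Proposition~\ref{prop:step}. In Section~\ref{sec:long} we deduce Theorem~\ref{thm:main} from this system.

\section{Entropy solutions and their basic identities}\label{sec:sol}

The classical positivity results \cite{BF90,BBD95} do not cover the mobility \eqref{eq:norm}; see \cite{Rup26} for rupture with smaller mobility exponents and \cite{TC26} for questions of uniqueness. We therefore work with weak solutions, and we need neither uniqueness nor positivity at all times.

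\begin{definition}[Entropy solutions]\label{def:sol}
Let $0<u_0\in H^1(0,L)$. A non-negative function $u\in C([0,\infty)\times[0,L])\cap L^\infty_{\rm loc}([0,\infty);H^1)$ is an entropy solution of \eqref{eq:PDE} if
\begin{enumerate}
\item $u$ is a smooth solution on $\{u>0,\,t>0\}$, and $u(t)>0$ on $[0,L]$ for almost every $t$;
\item on bounded time intervals, $uu_{xxx},u_{xx}\in L^2$, $f_x\in L^4$, and $\int_0^L f^{-1}dx$ is bounded;
\item $\frac{d}{dt}\int\psi u\,dx=\int\psi_xJ\,dx$ for all $\psi\in H^1(0,L)$, and $u(t)\to u_0$ in $H^1$ as $t\searrow0$.
\end{enumerate}
\end{definition}

\begin{lemma}[Existence]
For every $0<u_0\in H^1(0,L)$ there is an entropy solution.
\end{lemma}

\begin{proof}
We use the construction of \cite{BF90,BBD95,BP98} with smoothed data and the mobility $1/m_\nu=1/m+\nu u^{-4}$. Mass and energy bound the $H^1$-norm, so the approximate solutions are global, smooth and positive. A subsequence converges locally uniformly to a weak solution which is smooth on its positivity set and satisfies $uu_{xxx}\in L^2$ and $E[u(t)]\le E[u_0]$. This gives (iii).

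Let $S_\nu''=u^{-1/2}/m_\nu$ with $S_\nu(\infty)=S_\nu'(\infty)=0$. The approximate solutions satisfy
\[
\frac{d}{dt}\int S_\nu(u)=\int u^{-1/2}u_x(u_{xxx}+u_x)=-4\int ff_{xx}^2-2\int f^2f_{xx}\le-3\int ff_{xx}^2+\int f^3 .
\]
Together with $\int f_x^4\le9\int f^2f_{xx}^2$ this proves (ii). Integrating uphill to the nearest critical point gives $|f_x|^3\le\frac94\log(\max f/f)\int ff_{xx}^2$. Consequently
\[
\int f^{-1}dx\ge c\Big(\int ff_{xx}^2\Big)^{-1/3}\Big(\log\frac{\max f}{\min f}\Big)^{2/3}.
\]
By Fatou's lemma the limit is positive for almost every $t$.
\end{proof}

We shall use the inequality of Bernis \cite{Ber96}: if $0<v\in H^3(x_1,x_2)$ and $v_x(x_1)=v_x(x_2)=0$, then
\begin{equation}\label{eq:Bernis}
\int_{x_1}^{x_2}v^{-2}v_x^6+v|v_{xx}|^3\,dx\le C\int_{x_1}^{x_2}v^2v_{xxx}^2\,dx
\end{equation}
with an absolute constant.

\begin{lemma}[Energy and entropy identities]\label{lem:id}
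An entropy solution belongs to $C([0,\infty);H^1)$ and satisfies $\dot\eps=-D$. Let $\Gamma$ be smooth or $\Gamma(u)=\sqrt u$. Let $\rho(t,x)$ be Lipschitz in $x$, locally uniformly in $t$, with $\rho_t\in L^1_{\rm loc}L^\infty$. Then
\begin{equation}\label{eq:chain}
\frac{d}{dt}\int\rho\,\Gamma(u)=\int(1+\lambda u)q_x\,\omega+\int\rho_t\Gamma(u),\qquad \omega=u\,\big(\rho\,\Gamma'(u)\big)_x .
\end{equation}
For $\Gamma(u)=\sqrt u$ we have
\begin{equation}\label{eq:omega}
\omega=\tfrac12(f\rho_x-\rho f_x),\qquad -q\,\omega_x=\tfrac14\rho\,q^2f^{-3}-\tfrac12qf\big(\rho_{xx}+\tfrac14\rho\big).
\end{equation}
If $\psi=\psi(x)$ is smooth and constant near $0$ and near $L$, then
\begin{equation}\label{eq:log}
-\frac{d}{dt}\int\psi\log u=\int-\psi u_{xx}^2+(\psi-\psi'')u_x^2+\tfrac12(\psi''''+\psi'')u^2+\lambda q_x(\psi u_x-\psi'u).
\end{equation}
\end{lemma}

\begin{proof}
The function $\frac12\int\chi(u/\nu)u_x^2$ can be differentiated classically. The terms containing derivatives of $\chi$ are supported in $\{u\le2\nu\}$ and bounded by $C|q_x|(|u_xu_{xx}|+|u_x|^3/u)$. This is integrable in space and time by \eqref{eq:Bernis}. Letting $\nu\to0$ gives the energy identity and hence continuity in $H^1$. The same argument applies with an additional smooth weight.

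For smooth $\Gamma$, \eqref{eq:chain} is the chain rule for $u\in L^2H^1$ with $u_t\in L^2(H^1)'$. We apply it to $\sqrt{u+\nu}$ and pass to the limit using $f_x\in L^2$. For \eqref{eq:log} we apply it to $\log(u+\nu)$ and integrate the term without $\lambda$ by parts once. The integrands are then dominated because $u_{xx}$ and $u_x^2/u$ lie in $L^2$. In the limit we integrate by parts at those times at which $u>0$. The formulas \eqref{eq:omega} follow from the definition of $q$.
\end{proof}

\section{The collar and its necks}\label{sec:collar}

Fix a complex-valued $\psi_0\in C_c^\infty(2,4)$ with $\int\psi_0=\int\psi_0e^{ix}=0$ and $\int\psi_0e^{-ix}=-2$, so that $\int\psi_0U_X=e^{iX}$. For $u$ close to a collar we define $A$, $X$ and $\ph$ by
\[
Ae^{iX}=\int\psi_0u\,dx,\qquad u=AU_X+\ph,\qquad \xi=x-X .
\]
Then $\int\psi_0\ph=0$ and $|\dot A|+|\dot X|\le C\sqrt D$. The \emph{gaps} are the intervals $\{\xi<0\}$ and $\{\xi>2\pi\}$. They have lengths $g_-=X$ and $g_+=G-X$ and contain the masses $\mu_-$ and $\mu_+$. We put $\cN=\|\ph\|_{H^1}^2+\mu_-+\mu_+$. Conservation of mass gives $|A-1|\le C(\|\ph\|_{L^1}+\mu_-+\mu_+)$.

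\begin{lemma}[Coercivity of the energy]\label{lem:coerc}
If $G_0$ is small and $\cN^{1/3}\le\min g_\pm$, then $\eps\asymp\cN$, and $u\le C\eps^{2/3}$ in the gaps.
\end{lemma}

\begin{proof}
Since $U''+U=\mathbf 1_{(0,2\pi)}$ and the mass is $2\pi$,
\begin{equation}\label{eq:expand}
\eps=\pi(A-1)^2+A(\mu_-+\mu_+)+\tfrac12\int\ph_x^2-\ph^2 .
\end{equation}
In a gap, $u^{3/2}\le(\mu_\pm/g_\pm)^{3/2}+\frac32\sqrt{\mu_\pm}\|\ph_x\|\le C\cN$. On $0<\xi<2\pi$ we may therefore subtract from $\ph$ an affine function of size $\cN^{2/3}$ to obtain $\ph_0\in H^1_0$. The mean of $\ph_0$ is $1-A+O(\cN^{2/3})$, so its contribution to \eqref{eq:expand} cancels $\pi(A-1)^2$ up to $O(\cN^{7/6})$. The first Fourier modes do not contribute. The remainder $\ph_\perp$ contributes at least $c\|\ph_\perp\|_{H^1}^2$.

The condition $\int\psi_0\ph=0$ bounds the first modes by $C(\|\ph_\perp\|_{H^1}+\cN^{2/3})$. The condition $\ph_0|_{\xi=0}=0$ then bounds the mean in the same way. Hence $\eps\ge c\cN-C\cN^{7/6}$, and $\cN\le G^3$ is small. The upper bound follows from \eqref{eq:expand}.
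\end{proof}

We call a time \emph{admissible} if $\cN^{1/3}\le\min g_\pm$ and $\min g_\pm\ge\frac14\La^{-2}$. In Sections~\ref{sec:collar} and~\ref{sec:lobe} all times are admissible, and pointwise statements refer to times at which $u>0$. We formulate definitions and proofs for the left side. Those for the right side follow by reflection.

Let $\varrho=\cos(\xi/2)$ for $0\le\xi\le2\pi$, continued by $1$ and $-1$ into the gaps. With an exponent $\sigma\in(0,\frac14]$ to be fixed in Lemma~\ref{lem:local}, let
\[
\zeta=(1-\chi(\xi))\,b(\xi\eps^{-1/4})^{-\sigma},\qquad b(t)=1+(t-1)\chi(t).
\]
The \emph{force} and the \emph{dissipation} of the left side are
\[
B_-=\frac14\int_{\xi<\pi}\varrho\,q^2f^{-3}dx\ge0,\qquad D_-=\int\zeta q_x^2\,dx+\La^{-30}D .
\]
The last term ensures that $\La^{-30}D\le D_\pm\le CD$.

\begin{lemma}[Neck estimates]\label{lem:neck}
There is $C_1\ge10$ such that the following holds for $0<r\le\eps^{1/3}$, with
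\[
D_r=r^3+D_-,\qquad R=C_1\min\{D_r,\eps\}^{1/3},
\]
and with constants independent of $\sigma$.
\begin{enumerate}
\item For $R\le\xi\le\pi$ we have $u\asymp\xi^2$, $u\ge r^2$, $|\ph|\le C\sqrt{\xi\min\{D,\eps\}}$ and
\begin{equation}\label{eq:hardy}
|\ph_x|+\xi|\ph_{xx}|\le C\sqrt D+C\int_\xi^\pi|q_x|\frac{d\xi'}{\xi'} .
\end{equation}
\item We have $u\le CR^2$ for $|\xi|\le4R$, and $u\le CR^2+CD_r^{1/4}(R+|\xi|)^{5/4}$ for $\xi\le2R$. Moreover,
\begin{equation}\label{eq:locB}
\int_{\xi<2R}\frac{u_x^6+|q|^3}{u^2}\,dx\le CD_r,\qquad \|q\|_{L^2(-4R<\xi<2R)}\le CR\sqrt{D_r}.
\end{equation}
\item For all $N,\eta>0$ there is $\nu>0$ such that, if $r\le\eps^{1/2}\le\nu$, $D_-\le Nr^3$ and $B_-\le\nu r^2$, then $f\le\eta r$ for $-4R\le\xi\le\nu r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i):} Let $R_*>0$ be the largest $\xi\le1$ with $|\ph|\ge\xi^2/100$. Lemma~\ref{lem:coerc} gives $|\ph|\le C\eps^{2/3}+C\sqrt{\eps\xi}$, so $R_*\le C\eps^{1/3}$. On $[R_*,\pi]$ we have $u\asymp\xi^2$.

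Inside the collar, $\ph_{xxx}+\ph_x=q_x/u$. With $\int\psi_0\ph=\int\psi_0=0$ this yields $|\ph_x|+|\ph_{xx}|\le C\sqrt D$ for $1\le\xi\le2\pi-1$. Variation of constants gives \eqref{eq:hardy} on $[R_*,\pi]$. The right-hand side of \eqref{eq:hardy} is at most $C\sqrt{D/\xi}$. For $\xi\le\eps^{1/4}$ it is at most $C\sqrt{D_-/\xi}$, because
\begin{equation}\label{eq:weight}
\zeta(\xi')+\La^{-30}\ge c\sqrt{\xi/\xi'}\qquad\text{for }\xi\le\xi'\le\pi,\ \xi\le\eps^{1/4}.
\end{equation}

We claim that $R_*^3\le CD_-$. Otherwise there is a sequence along which $\eps\to0$ and $D_-/R_*^3\to0$. Put $V(\xi)=R_*^{-2}u(X+R_*\xi)$. Along a subsequence, $(V,V',V'')(1)\to(\frac12\pm\frac1{100},1,1)$, and $q/R_*^2\to\pm\frac1{100}$ uniformly on $[0,1]$.

In the case of the minus sign, $q<0$ makes $\sqrt V$ concave on $[0,1]$. Its tangent at $1$ vanishes near $\frac1{50}$, which contradicts $u>0$. In the case of the plus sign, $V\ge c(1+\xi^2)$ as long as $|V''-1|\le10^{-3}$ on $[\xi,1]$. On such an interval $u\le C\eps^{2/3}$, and $u_{xx}+u$ varies by at most $\int|q_x|/u\le C\sqrt{D_-/R_*^3}\to0$. Hence $|V''-1|\le10^{-3}$ up to the wall, which lies at $\xi=-X/R_*\to-\infty$. This contradicts $u_x(0)=0$.

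Thus $R_*\le R$ if $C_1$ is large. Integrating $\ph_x$ from $R_*$ gives the bound on $\ph$, and also
\begin{equation}\label{eq:phiminus}
|\ph|\le C\sqrt{\xi D_-}\qquad\text{for }R\le\xi\le\eps^{1/4}.
\end{equation}

\textbf{(ii):} We apply \eqref{eq:Bernis} on $\{\xi<4R\}$ to $u+\chi(\xi/2R)(R^2-u)$. On $2R<\xi<4R$ we have $u\asymp R^2$, and lower derivatives are estimated by interpolation. For $I=\int_{\xi<2R}u^{-2}u_x^6+u|u_{xx}|^3$ this gives
\[
I\le CD_r+C\int_{\xi<2R}u^2u_x^2\le CD_r+CI^{1/3}\Big(\int_{\xi<2R}u^4\Big)^{2/3}.
\]
H\"older's inequality for $(u^{2/3})_x$ gives $u^4\le CR^8+CI(R+|\xi|)^5$. Since $G$ is small, we conclude that $I+\int_{\xi<2R}u^4\le CD_r$. This proves the first bound in \eqref{eq:locB} and the growth bound. For $|\xi|\le4R$, the bound $u\le CR^2$ follows from the growth bound and (i) if $D_r\le\eps$, and from Lemma~\ref{lem:coerc} otherwise. The second bound in \eqref{eq:locB} follows by H\"older's inequality and $R^3\le CD_r$.

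\textbf{(iii):} Suppose that the claim fails along a sequence with $\nu\to0$. By (i) and (ii), a subsequence of $r^{-2}u(X+r\xi)$ converges locally uniformly on $\mathbb R$ to some $V\ge0$ with $V\le C_N(1+|\xi|)^{5/4}$ for $\xi\le0$. By \eqref{eq:phiminus}, $V=\xi^2/2+O(\sqrt\xi)$ as $\xi\to\infty$. Since $B_-=\int_{\xi<\pi}\varrho f^3(f_{xx}+f/4)^2$ and $B_-/r^2\to0$, the function $\sqrt V$ is affine on each component of $\{V>0\}$. Hence $V=\xi^2/2$ for $\xi\ge0$. On any further component $V$ would grow quadratically as $\xi\to-\infty$. Thus $V=0$ for $\xi\le0$, which is a contradiction.
\end{proof}

We record some consequences for $r=\eps$, when $D_r\le C\eps^3d$. Hardy's inequality and \eqref{eq:hardy} give $\|\ph\|^2_{H^1(R<\xi<\pi)}\le C\min\{D,\eps\}$. Moreover $\int_{\xi<R}u_x^2\le(\int_{\xi<R} u^{-2}u_x^6)^{1/3}(\int_{\xi<R} u)^{2/3}$. Therefore
\begin{equation}\label{eq:global}
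\|u-U_X\|_{H^1}^2+\|\ph\|_{H^1}^2\le C\eps^{5/3}d^{1/3},\qquad \sup_{0\le\xi\le2\pi}|\ph|\le C\eps^{3/2}d^{1/2},\qquad \sup_{\rm gaps}u\le C\eps^{3/4}d^{1/4}.
\end{equation}

Next we show that the two sides exchange almost no energy. We define the \emph{local energy}
\[
M_-=\int\zeta e\,dx+\La^{-30}\eps,\qquad e=\frac1{2A}(\ph_x^2-\ph^2)+u\,\mathbf 1_{\xi<0}.
\]

\begin{lemma}[Local energies]\label{lem:local}
If $\sigma$ is small, then
\begin{equation}\label{eq:Mdot}
\dot M_\pm\le-\tfrac12D_\pm+\eps^{3+\kappa},\qquad|\dot M_\pm|\le C\eps^3d,\qquad \mu_\pm+\tfrac12\La^{-30}\eps\le M_\pm\le C\eps .
\end{equation}
If $D\le\eps^2$, then also $M_\pm\le\mu_\pm+2\La^{-30}\eps$ and $M_-+M_+\ge\eps/2$.
\end{lemma}

\begin{proof}
The statements without derivatives follow from $\int\zeta\ph^2\le\eps^{1+\kappa}$, \eqref{eq:expand} and \eqref{eq:global}. For the derivative we insert $\ph_t=-J_x-\dot AU+A\dot XU'$ and integrate by parts. The two boundary terms at $\xi=0$ cancel, and
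\begin{align*}
\frac{d}{dt}\int\zeta e={}&-\frac1A\int\zeta(1+\lambda u)q_x^2-\frac1A\int J\,(2\zeta_x\ph_{xx}+\zeta_{xx}\ph_x+\zeta_x\ph)-\dot X\int\zeta_xU''\ph\\
&+\frac{\dot A}A\int_{\xi>0}(\zeta+\zeta_xU')\ph-\frac{\dot A}{2A^2}\int\zeta(\ph_x^2-\ph^2)+\int\zeta_te .
\end{align*}
The calculation is justified by the proof of Lemma~\ref{lem:id}, since $\int\zeta e$ equals $\frac1{2A}\int\zeta(u_x^2-u^2)+\int(\zeta+\zeta_xU')u$ plus a smooth function of $A$ and $\eps$.

The derivatives of $\zeta$ are supported in $\eps^{1/4}\le\xi\le2$. They satisfy $\xi|\zeta_x|+\xi^2|\zeta_{xx}|\le C\sigma\zeta$ for $\xi\le1$ and are $O(\eps^{\sigma/4})$ for $\xi\ge1$. On their support $|J|\le C\xi^2|q_x|$. By \eqref{eq:hardy} and Hardy's inequality with the weight $\xi^{-\sigma}$, the second term is at most $C\sigma\int\zeta q_x^2+C\eps^{\sigma/4}D$. We fix $\sigma$ with $C\sigma\le\frac14$. By Lemma~\ref{lem:neck}(i) and \eqref{eq:global}, the next three terms are $O(\eps^{3+\kappa}d)$.

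Finally, $\zeta_t=-\dot X\zeta_x-D\,\partial_\eps\zeta$. The first part contributes at most $C\sqrt D\,\eps^{-1/4}\min\{D,\eps\}\le C\eps^{1/4}D$. Since $0\le\partial_\eps\zeta\le C\zeta/\eps$, the contribution of the second part lies between $-CD$ and $\eps^\kappa D$. All errors $\eps^\kappa D$ are absorbed by $\frac d{dt}(\La^{-30}\eps)\le-\La^{-30}D$.
\end{proof}

We turn to the motion of the collar. Fix a smooth $\Gamma_1$ with $\Gamma_1(u)=\sqrt u$ for $u\ge1$. For $r>0$ let $\Gamma_r(u)=r\Gamma_1(u/r^2)$ and $\chi_r=\chi(\xi/r)$. For $r=0$ let $\Gamma_0(u)=\sqrt u$ and $\chi_0=1$. Put
\[
\bar\omega=-\frac{\sqrt2}4,\qquad k(\xi)=\int_\pi^\xi\frac{\lambda\bar\omega}{1+\lambda U},\qquad c_0=|\bar\omega|\int_0^{2\pi}\frac{d\xi}{1+\lambda U}.
\]
For constants $r_\pm\in[0,\eps^{1/3}]$ we define
\[
\cK_{r_-,r_+}=\int_0^L\chi_r\,\big(\varrho\,\Gamma_r(u)-ku\big)\,dx .
\]
Here $r=r_-$ on $\{\xi<\pi\}$. On $\{\xi>\pi\}$ we take $r=r_+$ and reflect the cut-off.

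\begin{lemma}[Force balance]\label{lem:force}
We have $|\cK_{r_-,r_+}|\le C\eps^{1/4}$ and
\[
\frac{d}{dt}\cK_{r_-,r_+}=c_0\dot X+F_--F_++O(\eps^{2+\kappa}d).
\]
If $r_\pm=0$, then $F_\pm=B_\pm$. Otherwise $|F_\pm|\le C(r_\pm^3+D_\pm)^{5/6}r_\pm^{-1/2}$. If $r\asymp\eps$, then $|\cK_{r,r}|\le C\min\{\eps^3d,\eps\}^{1/2}$.
\end{lemma}

\begin{proof}
The functions $\varrho$ and $k$ are odd about $\xi=\pi$, so $\cK_{r,r}$ vanishes for $u=AU_X$. The bounds on $\cK$ follow from this and Lemmas~\ref{lem:coerc} and~\ref{lem:neck}. We now use \eqref{eq:chain}.

Let first $r_\pm=0$. Then $\omega=0$ at the walls, and $\varrho''+\varrho/4=0$ in the collar. By \eqref{eq:omega},
\[
\int q_x\omega=B_--B_+-\frac18\int_{\rm gaps}\varrho\,qf .
\]
By \eqref{eq:locB} and \eqref{eq:global}, the last integral is at most $C(\eps^3d)^{1/3}(\int_{\rm gaps}u^{7/4})^{2/3}\le C\eps^{49/24}d$. For $u=U_X$ we have $\omega=\bar\omega$ in the collar, and in general $\|u(\omega-\bar\omega)\|\le C\|u-U_X\|_{H^1}$. Hence $\lambda\int uq_x\omega$ cancels against $\int k'J$ up to $C\sqrt D\|u-U_X\|_{H^1}\le C\eps^{7/3}d$. With an error of the same size, the motion of the weights contributes
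\[
\dot X\int\big(k'U-\varrho'\sqrt U\big)=c_0\dot X .
\]

Now let $r=r_->0$. The integrands change only on $\{\xi<R\}$. Since $u|\Gamma_r'|\le C\sqrt u$ and $u|\Gamma_r''|\le Cr^{-1/3}u^{-1/3}$, Lemma~\ref{lem:neck}(ii) gives
\[
\|\omega\|_{L^2(\xi<2R)}\le CRr^{-1/2}+Cr^{-1/3}R^{1/3}D_r^{1/6}\le CD_r^{1/3}r^{-1/2}.
\]
We split $q=(1-\chi_R)q+\chi_Rq$ and integrate by parts in the second term. The left half then contributes to $\int q_x\omega$ at most
\[
C\sqrt{D_r}\,\|\omega\|_{L^2(\xi<2R)}+C\int_R^\pi q^2\xi^{-3}d\xi\le CD_r^{5/6}r^{-1/2}+CD_r/R .
\]
Here we used \eqref{eq:locB}, Hardy's inequality and \eqref{eq:weight}. Moreover $D_r/R\le CD_r^{5/6}r^{-1/2}+C\eps^{8/3}d$. The terms containing $\lambda$ or $\dot X$ change by at most $C\sqrt D(R+\|u-U_X\|_{H^1})+CD_r^{5/6}r^{-1/2}$. This is of the asserted size because $D\le D_r/r$.
\end{proof}

\section{A relative entropy for the lobes and the reduced system}\label{sec:lobe}

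For a gap of length $g<1$ and $0\le x<g$, put $s=g-x$ and
\[
w=\frac{\cos x-\cos g}{\sin g},\qquad n=\int_0^gw\,dx,\qquad \ell=\int_0^x\frac{dx'}{w}=\log\frac{\sin((g+x)/2)}{\sin((g-x)/2)} .
\]
Thus $w$ is the static lobe with slope $-1$ at $x=g$, and its value of $q$ is $-\frac12$. We have $w\asymp s\asymp ge^{-\ell}$, $\ell\le\log(2g/s)$ and $n\asymp g^2$. Let $K_0$ be a large absolute constant. For $K\gg K_0$ define
\[
p(\ell)=\begin{cases}(1-\ell^2/K^2)^{1/6},&\ell\le K-K_0,\\ p(K-K_0)\,e^{-(\ell-K+K_0)/2},&\ell> K-K_0,\end{cases}
\qquad \rho_g=\sqrt{w/n}\;p(\ell),
\]
and set $\rho_g=0$ for $x\ge g$. Near $x=g$ the function $\rho_g$ is a multiple of $\sin(s/2)$, so it is Lipschitz. Direct estimates give $\partial_x\rho_g(0)=0$ and
\begin{equation}\label{eq:rho}
1-CK^{-2}\le\|\rho_g\|\le1,\qquad\|\partial_K\rho_g\|\le CK^{-3},\qquad\|\rho_g\|_{H^1}+\|\partial_g\rho_g\|\le C\sqrt K/g .
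\end{equation}
Given $M>0$, we define the slope $\theta$, the neck width $r$, the affinity $a$ and the relative entropy $\Psi$ by
\begin{equation}\label{eq:defs}
\theta=\frac Mn,\qquad r=\theta\La^{-1/3},\qquad a=\frac1{\sqrt M}\int\rho_g\sqrt u\,dx,\qquad\Psi=1-a+\frac1\La .
\end{equation}
If $M$ is the mass in the gap, $1-a$ is essentially the squared Hellinger distance between $u/M$ and $\rho_g^2$.

\begin{lemma}[Relative entropy inequality]\label{lem:lobe}
Let $M=(1+O(\eps^\kappa))M_-$, $|g-X|\le\eps^\kappa R$ and $|K-K_0-\log(g/r)|\le1$, with $R$ as in Lemma~\ref{lem:neck}. Put $s_0=\eps^{1/100}$. Then there is $H\ge0$ with the following properties.
\begin{enumerate}
\item For every $\eta>0$, and with $\omega=\frac12(f\partial_x\rho_g-\rho_gf_x)$,
\[
\frac{n}{\theta^2\sqrt M}\int q_x\omega\ge cH-\frac\eta\La\Big(1+\frac{D_-}{r^3}\Big)^{0.835}-\frac{C_\eta}\La\min\Big\{1,\frac{B_-}{r^2}\Big\}.
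\]
Moreover, $\int_{s\ge s_0/2}q^2f^{-3}+f^5\,dx\le\La^Cs_0^{-1/2}\eps^{5/2}H$.
\item If $D\le\eps^2$ and $M\ge\La^{-27}\eps$, then $H\ge c\Psi$. In this case, either $a\ge c(1+H)^{-0.204}$ or $H\ge\eps^{-\kappa}$.
\item Let $0\le\vartheta\le1$ equal $1$ for $s\le s_0/2$ and $0$ for $s\ge3s_0$. Then
\[
\frac g{\sqrt M}\int\vartheta f|\partial_g\rho_g|\le\eps^\kappa(d+H)^{1/6},\qquad
-C\Psi^{1/3}\le\frac g{\sqrt M}\int(1-\vartheta)f\,\partial_g\rho_g\le C\Psi^{1/3}(1+H)^{1/10}.
\]
Both expressions are also $O(\sqrt\La)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratios $M/\eps$, $\theta/\eps$ and $r/\eps$ lie between $\La^{-C}$ and $\La^C$. Hence $K=\La+O(\log\La)$. On $\{s\ge R\}$ we have $\ell\le K-K_0$, and the value $\ell_R$ of $\ell$ at $s=2R$ is at least $K/4$. Primes denote derivatives in $\ell$.

We write $u=\theta wy^2$ and $y=pz$. Since $w\partial_x=\partial_\ell$,
\begin{equation}\label{eq:qz}
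\frac q{\theta^2}=2y^3y''-\tfrac12y^4=2p^2z^3(p^2z')'-Qz^4,\qquad Q=\tfrac12p^4-2p^3p'',\qquad\omega=-\tfrac12\sqrt{\theta/n}\,p^2z' .
\end{equation}
We define
\[
H=\int_0^{\ell_R}p^2z^3\big((p^2z')'\big)^2+p^6z^3z'^2+K^{-2}z^5\,d\ell .
\]

\textbf{(i):} The second statement follows from \eqref{eq:qz}. For the first, let $\tilde\chi=\chi(s/R)$ and $F=\sup_{0\le s\le2R}f\le CR$. We split $q=\tilde\chi q+\tilde q$. All boundary terms at the wall vanish, because $z'=Q'=0$ there. Thus
\begin{align*}
\frac n{\theta^2\sqrt M}\int(\tilde\chi q)_x\omega\,dx&=\int\tilde\chi\Big[p^2z^3\big((p^2z')'\big)^2-\tfrac12Qz^4(p^2z')'\Big]d\ell\\
&=\int\tilde\chi p^2z^3\big((p^2z')'\big)^2+2\tilde\chi Qp^2z^3z'^2-\tfrac1{10}\big(p^2(\tilde\chi Q)'\big)'z^5\,d\ell .
\end{align*}
On the support of $\tilde\chi$ the function $p$ is concave, so $2Qp^2\ge p^6$. With $\ell^*=K-\ell$ we have $p^6\asymp\ell^*/K$ and $|p^{(j)}|\le Cp/\ell^{*j}$. The exponent $\frac16$ was chosen so that
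\[
(p^2Q')'=\tfrac13(p^6)''-2\big(p^2(p^3p'')'\big)'=-\frac2{3K^2}+O\Big(\frac1{K\ell^{*3}}\Big).
\]
To absorb the last term, let $Z=z^{5/2}$. By the Cauchy--Schwarz inequality,
\[
Z(\ell)^2\le2Z(\ell_R)^2+CKH\log\frac{K-\ell}{K-\ell_R}.
\]
Hence $K^{-1}\int_0^{\ell_R}z^5\ell^{*-3}d\ell\le CK_0^{-2}\big(H+(p^6z^5)(\ell_R)\big)$, and we fix $K_0$ so large that the term with $H$ is absorbed. All remaining terms come from $R\le s\le2R$. They are bounded by
\[
C\sup_{R\le s\le2R}p^6z^5\le Cp(\ell_R)\theta^{-5/2}F^5R^{-5/2}\le Cp(\ell_R)\theta^{-5/2}F\sqrt{D_r}.
\]

For the other part of $q$, an integration by parts gives
\[
\int\tilde q_x\omega=\frac12\int(\tilde qf)_x\,\partial_x\rho_g+\frac14\int(1-\tilde\chi)\rho_gq^2f^{-3}-\frac18\int\rho_g\tilde qf\ge-C\|(\tilde qf)_x\|\,\|\partial_x\rho_g\|,
\]
where the norms are taken over $0<s<2R$. There, \eqref{eq:locB} gives $\|q_x\|+\|qu_x/u\|+R^{-1}\|q\|\le C\sqrt{D_r}$. Therefore $\|(\tilde qf)_x\|\le CF\sqrt{D_r}$. Also $\|\partial_x\rho_g\|^2\le Cp(\ell_R)^2n^{-1}\log(R/r)$ and $p(\ell_R)^6\le C\La^{-1}\log(R/r)$. Since $\theta^{5/2}=\La^{5/6}r^{5/2}$, we arrive at
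\[
\frac n{\theta^2\sqrt M}\int q_x\omega\ge cH-\frac C\La\,\frac Fr\,N^{1/2}\log(2N),\qquad N=\frac{D_r}{r^3},\qquad \frac Fr\le CN^{1/3}.
\]
If $N$ exceeds a constant depending on $\eta$, the error is at most $\eta N^{0.835}/\La$, because $\frac56<0.835$. If $N$ is below this constant and $B_-\le\nu r^2$, the same holds by Lemma~\ref{lem:neck}(iii). In the remaining case the error is at most $C_\eta\La^{-1}\min\{1,B_-/r^2\}$.

\textbf{(ii):} The measure $dP=w^2n^{-1}d\ell\asymp e^{-2\ell}d\ell$ has mass one. We have $a=\int py\,dP$ and $\int y^2dP\le1+\eps^\kappa$, so that
\begin{equation}\label{eq:L2}
\int(y-1)^2dP\le2\Psi .
\end{equation}
Next, $|Z(\ell)-Z(0)|^2\le CH\int_0^\ell p^{-6}$. This is at most $CH\ell$ for $\ell\le K/4$ and at most $CH(1+\ell)^2$ for $\ell\le\ell_R$. The bound on $\int y^2dP$ now gives $Z(0)^2\le C(1+H)$, and hence
\begin{equation}\label{eq:ysup}
y^5\le z^5\le C(1+H)(1+\ell)^2\qquad\text{for }\ell\le\ell_R .
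\end{equation}
So far the assumptions of (ii) have not been used. Under these assumptions the mass in $\{s\le2R\}$ is at most $CR^3\le\eps^{1+\kappa}$, and Lemma~\ref{lem:local} gives $\int_0^{\ell_R}y^2dP=1+O(\La^{-2})$.

To prove $H\ge c\Psi$ we may assume that $H$ is small. Then $Z(0)\asymp1$, so $H\ge K^{-2}\int_0^{K/4}Z^2\ge c/K-CH$, and thus $H\ge c/\La$. Moreover $|z-z(0)|\le C|Z-Z(0)|$. Hence the squared distance in $L^2(dP)$ from $y$ to the line spanned by $p$ is at most $CH+\eps^\kappa$. Both $y$ and $p$ have norm $1+O(\La^{-2})$, so $1-a\le CH+C\La^{-2}$.

For the last statement let $\ell_1=C+\log(1+H)$. If $\ell_1>K/4$, then $H\ge\eps^{-\kappa}$. Otherwise \eqref{eq:ysup} yields
\[
\tfrac12\le\int_0^{\ell_1}y^2dP\le C(1+H)^{1/5}\ell_1^{2/5}\,a .
\]

\textbf{(iii):} The bound $O(\sqrt\La)$ follows from \eqref{eq:rho}. We have
\[
\frac g{\sqrt M}f\,\partial_g\rho_g\,dx=y\,h\,d\ell,\qquad h=\frac{gw^2p}n\,\partial_g\log\rho_g .
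\]
Here $\partial_g\log w=1/w-\cot g$, $-1/w\le\partial_g\ell\le0$ and $-C\le p'/p\le0$. Thus $-Ce^{-2\ell}\le h\le Ce^{-\ell}$. If $p$ is replaced by $1$, then $\int h\,d\ell=\frac g2\partial_g\|\rho_g\|^2=0$. Since $|p-1|+|p'|\le C(1+\ell)^2K^{-2}$, it follows that $\int(1-\vartheta)h\,d\ell=O(\La^{-2})$. In the second expression of (iii) we may therefore replace $y$ by $y-1$.

Let $\ell_2\ge1$. By \eqref{eq:L2}, the range $\ell\le\ell_2$ contributes $O(\sqrt{\Psi\ell_2})$. For the lower bound we take $\ell_2=\log(9/\Psi)$. The range $\ell\ge\ell_2$ then contributes at least $-C\Psi$, because $y\ge0$ and $h\ge-Ce^{-2\ell}$. For the upper bound we take $\ell_2=2\log(9(1+H)/\Psi)$. By \eqref{eq:ysup}, the range $\ell\ge\ell_2$ then contributes at most $C\Psi$.

In the first expression, the part $s\ge2R$ is at most $\min\{C\sqrt\La,\eps^\kappa(1+H)^{1/5}\}$ by \eqref{eq:ysup}. The part $s\le2R$ is at most $C\sqrt{R^3/M}\le\La^C\min\{\eps^2d,1\}^{1/2}$. Both are bounded by $\eps^\kappa(d+H)^{1/6}$.
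\end{proof}

The pointwise bound $|\dot X|\le C\sqrt D$ is too weak to control the motion of the weight $\rho_X$. We therefore average over short time steps. Let $t_0=0$ and define $t_{k+1}$ by
\[
\int_{t_k}^{t_{k+1}}\eps^2d\,dt=\int_{t_k}^{t_{k+1}}\Big(\eps^2+\frac D\eps\Big)dt=\delta,\qquad\delta=\eps(t_k)^{1/10}.
\]
For one step, $T$ denotes its length, a bar the time average and $\Delta$ the increment. Quantities without a time argument are now evaluated at $t_k$. At each grid time we use \eqref{eq:defs} on each side, with $g=g_\pm$, $M=M_\pm$ and $K=K_0+\log(g/r)$. We also put
\[
\tau=\frac{\theta^2T}n,\qquad\hat D=\frac{\bar D_\pm}{\theta^3},\qquad\hat B=\frac{\bar B_\pm}{\theta^2}.
\]

\begin{proposition}[Reduced system]\label{prop:step}
Let $G_0$ be small. Suppose that $t_k$ is admissible and $\min g_\pm\ge\frac12\La^{-2}$. Then the whole step is admissible, $X$ varies by at most $C\delta$ on it, and
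\begin{equation}\label{eq:R1}
c_0\Delta X=T(\bar B_+-\bar B_-)+O(\eps^\kappa\delta),\qquad T\bar B_\pm\le CT\bar D_\pm^{2/3}+\eps^\kappa\delta .
\end{equation}
On each side, $(\Delta\log M)_+\le\eps^\kappa\delta$ and $\hat D\tau\le3|\Delta\log M|+\eps^\kappa\delta$. Moreover,
\begin{multline}\label{eq:R2}
\Delta\Psi+c\big(\Psi+\min\{\hat D,\hat D^{2/3}\}\big)\tau+ca|\Delta\log M|\\
\le C\min\{\La^{-1},\La^{-1/3}\hat B\}\,\tau+C\Psi^{1/3}\frac{(\Delta g)_+}g+C\La^{-3}\big(\delta+|\Delta\log M|\big).
\end{multline}
\end{proposition}

\begin{proof}
\textbf{(i): The position.} During the step $\log\eps(t)$ changes by at most $\delta$. Let $\tilde X=X-\cK_{\eps,\eps}/c_0$, with the parameters frozen at $\eps(t_k)$. As long as the solution is admissible, Lemma~\ref{lem:force} gives
\begin{equation}\label{eq:Xt}
\Big|\frac{d\tilde X}{dt}\Big|\le C\eps^2d^{5/6}+\eps^{2+\kappa}d,\qquad|\tilde X-X|\le C\min\{\eps^3d,\eps\}^{1/2}.
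\end{equation}
Thus $X$ varies by at most $C\delta$. By Lemma~\ref{lem:coerc} and continuity, the whole step is admissible. By \eqref{eq:Mdot}, $\log M$ varies by at most $\La^C\delta$, and the two statements about $\Delta\log M$ hold.

Integrating Lemma~\ref{lem:force} for $\cK_{0,0}$ gives the first relation in \eqref{eq:R1}. For $\cK_{0,0}-\cK_{r',0}$ it gives $T\bar B_-\le CT(r'^2+\bar D_-/r')+\eps^\kappa\delta$. We choose for $r'$ the point of $[\eps^2,\eps^{1/2}]$ nearest to $\bar D_-^{1/3}$ and obtain the second relation. In particular, since $B_\pm\ge0$, a gap can only be closed by its own neck:
\begin{equation}\label{eq:close}
(\Delta g_\pm)_-\le CT\bar D_\pm^{2/3}+\eps^\kappa\delta .
\end{equation}

\textbf{(ii): A moving weight.} We prove \eqref{eq:R2} on the left side. Freeze $K$ and $M$. Let $Y(t)$ interpolate $X$ linearly between $t_k$ and $t_{k+1}$, and put
\[
\vartheta=1-\chi\Big(\frac{X(t_k)-x}{s_0}\Big),\qquad\rho=\vartheta\rho_{\tilde X(t)}+(1-\vartheta)\rho_{Y(t)},\qquad\tilde a(t)=\frac1{\sqrt M}\int\rho f\,dx .
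\]
By \eqref{eq:Xt} and $D_-\ge\La^{-30}D$, Lemma~\ref{lem:lobe} applies with $g=\tilde X(t)$. Note that $\theta^2/n$ lies between $\La^{-C}\eps^2$ and $\La^C\eps^2$. We claim that the following three contributions to $d\tilde a/dt$ in \eqref{eq:chain} are $O(\eps^{2+\kappa}(d+H))$.

The first is the term with $\lambda$. Indeed, Lemma~\ref{lem:neck}(ii), \eqref{eq:global} and \eqref{eq:rho} give $|\int uq_x\omega|\le\La^C\eps^{21/8}d$. The second is the contribution of $\rho-\rho_{\tilde X}$ to $\int q_x\omega$. This function is supported in $\{s\ge s_0/2\}$ and has $C^2$-norm at most $\La^C\delta s_0^{-3}$, so \eqref{eq:omega} and Lemma~\ref{lem:lobe}(i) apply. The third is the motion of $\vartheta\rho_{\tilde X}$, for which we combine \eqref{eq:Xt} and Lemma~\ref{lem:lobe}(iii). We conclude that
\begin{multline}\label{eq:adot}
\frac{d\tilde a}{dt}\ge\frac{\theta^2}n\bigg[cH-\frac{C\eta}\La\Big(1+\frac{D_-(t)}{r^3}\Big)^{0.835}-\frac{C_\eta}\La\min\Big\{1,\frac{B_-(t)}{r^2}\Big\}\bigg]\\
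+\frac{\dot Y}{\sqrt M}\int(1-\vartheta)f\,\partial_g\rho_g\big|_{g=Y}-\eps^{2+\kappa}d .
\end{multline}
Replacing $g=Y$ by $g=\tilde X$ in the integral costs $\eps^\kappa\delta$ over the step.

By \eqref{eq:rho} and \eqref{eq:Xt}, $\tilde a(t_k)=a+O(\eps^\kappa\delta)$. By \eqref{eq:adot}, $\tilde a$ decreases by at most $\La^C\delta$ on any subinterval. At $t_{k+1}$ we update $M$ and $K$, with $|\Delta K|\le C(\delta+|\Delta\log M|+|\Delta g|/g)$. Using \eqref{eq:rho} again, we obtain
\begin{equation}\label{eq:update}
\Delta\Psi\le-\Delta\tilde a-\tfrac12a|\Delta\log M|+C\La^{-3}\big(\delta+|\Delta\log M|+|\Delta g|/g\big).
\end{equation}
All terms in \eqref{eq:R2} other than $\Delta\Psi$ are $O(\La^C\delta)$. If $\tilde a$ exceeds $a+\sqrt\delta$ at some time, then $\Delta\Psi\le-\sqrt\delta/2$, and \eqref{eq:R2} holds. Thus we may assume that $\tilde a(t)$, and hence the affinity in Lemma~\ref{lem:lobe}, stays within $\eps^\kappa$ of $a$ throughout the step.

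\textbf{(iii): The dissipation.} Let $W=\Psi+\bar H+\min\{\hat D,\hat D^{0.83}\}$. We claim that
\begin{equation}\label{eq:W}
W\tau\le C(\bar H+a\hat D)\tau+C\La^{-3}(\delta+\hat D\tau).
\end{equation}
Since $W-\bar H\le C\La^{17}+\La^{-3}\hat D$, this is clear if $\tau\le\La^{-20}\delta$. That covers the case $M\le2\La^{-27}\eps$, in which $\tau=M^2T/n^3\le C\La^{-42}\delta$. It also covers the case in which $D>\eps^2$ during half of the step, since then $T\le C\delta/\eps$.

In the remaining case there is a time at which Lemma~\ref{lem:lobe}(ii) applies and $H\le2\bar H$. Thus $\Psi\le C\bar H$. If $\hat D\le1$, then $\hat D\le\Psi+a\hat D$. If $\hat D\ge\La^{20}$, then $\hat D^{0.83}\le\La^{-3}\hat D$. In between, Lemma~\ref{lem:lobe}(ii) gives either $1+H\ge\hat D^{0.83}$ or $a\ge c\hat D^{-0.17}$, and moreover $1\le\Psi+a\hat D$. This proves \eqref{eq:W}.

\textbf{(iv): Absorbing the errors.} We integrate \eqref{eq:adot} and use Jensen's inequality. The term with $C_\eta$ gives the first term on the right-hand side of \eqref{eq:R2}. Distinguishing the same three ranges of $\hat D$, we find
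\[
\La^{-1}(1+\La\hat D)^{0.835}\le CW+\La^{-3}\hat D .
\]
If $\Delta g\ge0$, Lemma~\ref{lem:lobe}(iii) shows that the term with $\dot Y$ costs at most $C\Psi^{1/3}\Delta g/g$. If $\Delta g<0$, then by \eqref{eq:close} it costs at most
\[
Cg\,\hat D^{2/3}\Psi^{1/3}(1+\bar H)^{1/10}\tau+\eps^\kappa\delta\le CGW\tau+\eps^\kappa\delta .
\]
The last inequality is immediate for $W\le1$. For $W\ge1$ it follows from $\hat D^{2/3}\le W^{0.81}$. The term $\La^{-3}|\Delta g|/g$ in \eqref{eq:update} obeys the same bounds. We choose $\eta$ and $G_0$ small. Then \eqref{eq:update} and \eqref{eq:W} yield \eqref{eq:R2}.
\end{proof}

\section{Long-time dynamics}\label{sec:long}

Let $u_0$ be as in Theorem~\ref{thm:main}. We continue the grid as long as $\min g_\pm\ge\frac12\La^{-2}$ at its last point. We regard the quantities of Proposition~\ref{prop:step} as step functions of time, and all limits of integration are grid times. We write $o(1)$ for quantities that tend to zero with $\eps(0)$, uniformly in time.

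\medskip
\noindent\textbf{\textsc{Impulse estimates and decay of the energy.}}
The next lemma and \eqref{eq:R1} show that, on each side, the time integrals of $r^2$, $\bar D^{2/3}$ and $\bar B$ are comparable up to an additive error $CG^2$.

\begin{lemma}[Impulse estimate]\label{lem:sum}
On each side and on every grid interval $[t',t'']$,
\begin{equation}\label{eq:I}
\int_{t'}^{t''}r^2(\La\Psi)^{2/3}+\bar D^{2/3}\,dt\le C\int_{t'}^{t''}\min\{r^2,\bar B\}\,dt+C\max_{[t',t'']}g^2 .
\end{equation}
Moreover, $t\le C\La(t)\eps(t)^{-2}$, and the errors are summable:
\begin{equation}\label{eq:errors}
\sum_k\La^{-8/3}\big(\delta+|\Delta\log M|\big)=o(1),\qquad\sum_{t_k\ge t'}\eps^\kappa\delta\le\eps(t')^{\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
At grid times $\La^{-1}\le\Psi\le2$. We multiply \eqref{eq:R2} by $\frac23n\Psi^{-1/3}$ and use the concavity of $\Psi^{2/3}$ together with
\[
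\Psi^{2/3}+\Psi^{-1/3}\min\{\hat D,\hat D^{2/3}\}\ge c\hat D^{2/3}.
\]
Since $n\tau=\theta^2T$, the result is
\[
\Delta(n\Psi^{2/3})+cT\big(r^2(\La\Psi)^{2/3}+\bar D^{2/3}\big)\le CT\min\{r^2,\bar B\}+C\big(\Delta(g^2)\big)_++Cg^2\La^{-8/3}\big(\delta+|\Delta\log M|\big).
\]
By \eqref{eq:close}, $(\Delta(g^2))_+\le\Delta(g^2)+CGT\bar D^{2/3}+g\eps^\kappa\delta$. The middle term is absorbed for small $G_0$. Summation gives \eqref{eq:I} with an extra factor $1+S$ in the last term, where $S$ is the first sum in \eqref{eq:errors} taken over $[t',t'']$.

Now consider consecutive steps of total length $T'$ on which $\eps$ stays within a factor $2$. By \eqref{eq:Mdot}, $\sum(\delta+|\Delta\log M|)\le C(\eps^2T'+\log\La)$. The times with $D>\eps^2$ have measure at most $C/\eps$. At all other times $M_-+M_+\ge c\eps$. Hence \eqref{eq:I}, \eqref{eq:R1} and H\"older's inequality give
\[
\eps^2T'\le C+C\La^{2/3}\int(r_-^2+r_+^2)\,dt\le C\La^{2/3}\Big((\eps^2T')^{1/3}+1+\La^{-8/3}\eps^2T'\Big).
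\]
Therefore $\eps^2T'\le C\La$. Summing over dyadic values of $\eps$ proves the bound on $t$ and \eqref{eq:errors}. In particular $S=o(1)$.
\end{proof}

\begin{lemma}[The collar does not reach a wall]\label{lem:nowall}
The grid can be continued indefinitely, $t_k\to\infty$, and $\eps(t)\to0$.
\end{lemma}

\begin{proof}
Suppose that $t''$ is the first grid time with $g<\frac12\La^{-2}$ on one side. In this proof let $\La=\La(t'')$ and $\gamma=\La^{-2}$. Let $t'$ be the last earlier grid time with $g\ge\gamma$. Then $g\le2\gamma$ on $[t',t'']$. This forces $\La(t')\ge\La/2$, so the errors $\sum\eps^\kappa\delta$ are $o(\gamma^2)$.

By \eqref{eq:close}, $I=\int_{t'}^{t''}\bar D^{2/3}dt\ge c\gamma$. By \eqref{eq:I} and \eqref{eq:R1}, $\int r^2dt\le CI$. Moreover $\int\bar D/M\,dt\le C\La$ and $M^2\le C\gamma^4\La^{2/3}r^2$. H\"older's inequality gives
\[
I\le\Big(\int\frac{\bar D}M\Big)^{2/3}\Big(\int M^2\Big)^{1/3}\le C\La^{8/9}\gamma^{4/3}I^{1/3}.
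\]
Hence $\gamma\ge c\La^{-4/3}$, which is a contradiction.

If the grid times had a finite limit, $\eps$ would tend to zero there. So would the masses in the gaps, contrary to the bound on $\int f^{-1}$ in Definition~\ref{def:sol}. Thus $t_k\to\infty$, and $\eps\to0$ by Lemma~\ref{lem:sum}.
\end{proof}

\medskip
\noindent\textbf{\textsc{Motion from wall to wall.}}
We first show that a long lobe cannot remain inactive, however thin it may be.

\begin{lemma}[Infinite impulse of a long lobe]\label{lem:awake}
If $g_+\ge G/2$ for all $t\ge t'$, then $\int_{t'}^\infty r_+^2dt=\infty$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $G$ and on the solution. Let $0\le\phi\le1$ be a cut-off function supported in $[L-G/4,L]$ and equal to $1$ near $L$. We use \eqref{eq:log} with $\psi=\phi^{10}$. For every $\eta>0$,
\[
\int\phi^8u_x^2\le\eta\int\phi^{10}u_{xx}^2+C_\eta\int\phi^6u^2,\qquad\int\phi^6u^2\le\mu_+\|\phi^5u\|_{L^\infty}\le C\mu_+\|(\phi^5u)_{xx}\| .
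\]
So the terms without $\lambda$ add up to at most $C\mu_+^2$. By \eqref{eq:global}, the term with $\lambda$ is at most $C\eps^{7/3}d$, which is integrable in time by \eqref{eq:errors}. Jensen's inequality gives $-\int\psi\log u\ge c\La-C$. Hence
\[
\La(t)\le C(1+I(t)),\qquad I(t)=\int_{t'}^tM_+^2\,dt .
\]
Thus $I\to\infty$, and $\int r_+^2dt\ge c\int\La^{-2/3}dI\ge c\int(1+I)^{-2/3}dI=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Estimate \eqref{eq:rate} follows from Lemmas~\ref{lem:coerc}, \ref{lem:sum} and~\ref{lem:nowall}. We choose small constants in the order $\alpha$, $\beta\le\frac16$, $G_0$, and put $\gamma=\beta G$. We claim that if $g_-\le\gamma$ at a grid time $t'$, then
\begin{equation}\label{eq:cross}
g_+\le C\La^{-1/3}
\end{equation}
at a later grid time. The same then holds with the sides exchanged. Since $C\La^{-1/3}\le\gamma$ and $\La\to\infty$, iterating the claim proves the theorem.

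\textbf{(i): The long lobe becomes the heavier one.} Let $t''$ be the first grid time after $t'$ at which $g_-\ge2\gamma$ or $I=\int_{t'}^{t''}r_+^2dt\ge\gamma$. It is finite by Lemma~\ref{lem:awake}, and $I\le\gamma+o(1)$. If $g_-(t'')\ge2\gamma$, then \eqref{eq:R1} and \eqref{eq:I} give
\[
c_0\gamma\le\int_{t'}^{t''}\bar B_+\,dt+o(1)\le CI+CG^2 .
\]
Since $G_0$ is much smaller than $\beta$, we have $I\asymp\gamma$ in either case. By \eqref{eq:I} and \eqref{eq:R1},
\[
\int r_+^2(\La\Psi_+)^{2/3}+\int\bar B_+\le C\gamma,\qquad\int\bar B_-\le\int\bar B_++c_0\gamma+o(1)\le C\gamma .
\]
Applying \eqref{eq:I} on the left side, we also get $\int r_-^2\le C\gamma$. Hence there is a grid time $t_j\in[t',t'')$ with $r_-^2+r_+^2(\La\Psi_+)^{2/3}\le Cr_+^2$. At this time $g_-\le2\beta G$ and $g_+\ge G/2$. Since $M=n\theta$ and $n\asymp g^2$,
\begin{equation}\label{eq:asym}
M_-(t_j)\le C\beta^2M_+(t_j),\qquad\Psi_+(t_j)\le C/\La ,
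\end{equation}
with $C$ independent of $\beta$.

\textbf{(ii): The heavier lobe pulls the collar across.} From now on, quantities without a sign refer to the right side, and sums run over the steps from $t_j$ to $t_l$. Here $t_l$ is the first grid time at which
\[
\sum\La^{-1}\tau\ge\alpha,\qquad\text{or}\qquad a\le\tfrac12,\qquad\text{or}\qquad M\le\tfrac12M(t_j).
\]
It is finite because $M\to0$. On these steps $\La\asymp\La(t_j)$ by \eqref{eq:Mdot}. Put $\check D=\bar D_-/\theta^3$. By \eqref{eq:Mdot}, \eqref{eq:errors} and \eqref{eq:asym},
\[
\sum\check D\tau=\sum\frac{T\bar D_-}{M}\le C\beta^2 .
\]
The right gap opens only when the left one closes. Thus \eqref{eq:close} and Young's inequality give
\[
C\Psi^{1/3}\frac{(\Delta g)_+}g\le Cg\Psi^{1/3}\check D^{2/3}\tau+\eps^\kappa\delta\le\frac c2\Psi\tau+C\check D\tau+\eps^\kappa\delta .
\]
We sum \eqref{eq:R2} and use $\Psi\ge\La^{-1}$, \eqref{eq:errors} and \eqref{eq:asym}. This yields
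\begin{equation}\label{eq:final}
\Psi(t_l)+c\sum\La^{-1}\tau+c\sum|\Delta\log M|\le C\sum\min\{\La^{-1},\La^{-1/3}\hat B\}\tau+C\beta^2+o(1).
\end{equation}
The right-hand side is at most $C\alpha+C\beta^2+o(1)$. For small $\alpha$ and $\beta$ this excludes the second and third stopping conditions. Therefore $\sum\La^{-1}\tau=\alpha+o(1)$.

If $\beta^2$ is much smaller than $\alpha$, then \eqref{eq:final} gives a lower bound for the force of the right neck:
\[
\sum\La^{-1/3}\frac{T\bar B_+}n=\sum\La^{-1/3}\hat B\tau\ge c\alpha .
\]
For the left neck, \eqref{eq:R1} and H\"older's inequality give
\[
\sum\La^{-1/3}\frac{T\bar B_-}n\le C\sum\La^{-1/3}\check D^{2/3}\tau+o(1)\le C\alpha^{1/3}\beta^{4/3}+o(1).
\]
We divide the first relation in \eqref{eq:R1} by $g(t_k)g(t_{k+1})\asymp n$ and sum. Since $\Delta X=-\Delta g$, we obtain for small $\beta$
\[
c_0\Big(\frac1{g(t_l)}-\frac1{g(t_j)}\Big)\ge\big(c\alpha-C\alpha^{1/3}\beta^{4/3}-o(1)\big)\La^{1/3}\ge c\alpha\La^{1/3}.
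\]
This is \eqref{eq:cross}, and the proof is complete.
\end{proof}

\end{document}
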